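# A SHORT PROOF OF THE SOLVABILITY OF UNIMODULAR GENERALIZED EQUATIONS

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short self-contained proof of Klyachko's theorem on unimodular generalized equations over torsion-free groups. The main step is to eliminate the unknown. After that, all relators and their inverses have the same shape, and one application of Euler's formula gives the required Freiheitssatz. No earlier result on equations over groups is used; in particular, the one-variable theorem is proved along the way.

*Key words*: generalized equations, torsion-free groups, Freiheitssatz, unique products.

## 1. Introduction

Let $G$ and $T$ be groups and let $w=g_1t_1\dots g_kt_k\in G*T$, where $g_i\in G$ and $t_i\in T$. The *generalized equation* $w=1$ with *variable group* $T$ is *solvable over* $G$ if some homomorphism from $T$ to an overgroup of $G$ turns it into a true equality. Equivalently, $G$ embeds naturally in $(G*T)/\langle\!\langle w\rangle\!\rangle$. Ordinary equations correspond to $T=\langle t\rangle_\infty$.

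A group has the *strong unique product property* if, for any finite subsets $X\ne\varnothing$ and $Y$ with $|Y|\ge2$, there are two elements of $XY$ that factor in only one way as $xy$ with $x\in X$, $y\in Y$, and their second factors differ.

**Definition** [8]. The equation $w=1$ is *unimodular* if $t=t_1\dots t_k$ generates an infinite normal subgroup of $T$ and $T/\langle t\rangle$ has the strong unique product property.

For an ordinary equation, this says that the exponent sum of the unknown is $\pm1$. Klyachko proved the following theorem in [6] for ordinary equations and in [8] in general.

**Theorem 1.** *Unimodular generalized equations over a torsion-free group are solvable over that group.*

In [8] it is split into two statements. An ordinary equation $w=1$ over $G$ is called *magnusian* if the natural mapping
$$G*\langle t\rangle\to (G*\langle t\rangle)/\langle\!\langle w\rangle\!\rangle$$
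is injective on $G$, and also on $H*\langle t\rangle$ whenever $H$ is a (possibly trivial) free factor of $G$ and $w$ is not conjugate into $H*\langle t\rangle$.

**Main theorem.** *Let $G$ be a group such that all ordinary unimodular equations over its free powers are magnusian. Then all unimodular generalized equations over $G$ are solvable over $G$.*

**Lemma 1.** *Ordinary unimodular equations over torsion-free groups are magnusian.*

Free powers of torsion-free groups are torsion-free, so these two statements imply Theorem 1. We prove both from scratch.

The proof of Lemma 1 in [8] distinguishes two cases and quotes three results:

1. the theorem of [6] (see also [4]) on systems consisting of an equation $ct\prod b_ia_i^t=1$ and equations $x^t=\varphi(x)$;
2. the theorem of [6] that torsion-free groups $A$ and $B$ embed in $\langle A*B\mid a^v=\varphi(a),\ a\in A\rangle$ when $v\notin A$ and $\varphi\in\operatorname{Aut}A$;
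3. a result of Cohen and Rourke [3] on the order of the solution.

The first of these carries most of the weight. Its proof uses car motions with stops, with different schedules for the relator, its inverse and the conjugation relations (see the exposition in [7]). Chen [2] found another approach, based on linear programming estimates for the complexity of surfaces. The recent preprints [10] announce the solvability of nonsingular ordinary equations over arbitrary groups. That statement does not supply the magnusian property, which fails for some unimodular equation over every group with torsion.

We need none of 1–3. We write the equation as $t=u$ and substitute $u$ for $t$. Only relations of the form $x^u=\varphi(x)$ remain, and the inverse of such a relator is conjugate to another one of the same form. Thus there is just one kind of cell, and stops, the normal form in 1 and the division into cases all become unnecessary. The resulting Lemma 3 extends statement 2 from automorphisms to isomorphisms between two different free factors. Its proof is a discrete version of the simplest car-crash argument of [6]; compare the comotions of [7] and the arguments for free products in [1] and [5].

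Two algebraic ideas are taken from Klyachko. One is to minimize the number of conjugate copies of a factor [6]. The other is to split off a uniquely decomposable element by an amalgamated product ([8, Lemma 2]; see also [9, Lemma 8]). We apply the latter inside a normal subgroup of $G*T$. This removes the auxiliary copies of $G$, the explicit action of $T$ and the quotient of a semidirect product constructed in [8].

**Notation.** We write $x^y=y^{-1}xy$. Single and double angle brackets denote the generated subgroup and the normal closure. The *letters* of a free product are the nontrivial elements of its factors.

## 2. Proof of the main theorem

Put $Q=T/\langle t\rangle$, choose coset representatives $c_q$ ($q\in Q$) with $c_1=1$, and put $G_q=G^{c_q}$. Let $R\trianglelefteq G*T$ be the preimage of $\langle t\rangle$ under the retraction $G*T\to T$. The kernel of this retraction is the free product of the groups $G^s$, $s\in T$, and each $s$ is uniquely of the form $c_qt^j$. Hence
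$$R=\langle t\rangle_\infty*\Bigl(\mathop{\ast}_{q\in Q}G_q\Bigr).$$
For $S\subseteq Q$, let $R_S$ be generated by $t$ and the groups $G_q$ with $q\in S$. Then $(R_S)^{c_y}=R_{Sy}$.

We have $w\in R$. Conjugating $w$ in $R$, we may assume that $w\in R_X$ with the finite set $X$ as small as possible. If $X=\varnothing$, then $w=t$ and the trivial homomorphism is a solution. So let $X\ne\varnothing$.

The element $w_y=w^{c_y}\in R_{Xy}$ has exponent sum $\pm1$ in $t$, because its image in $T$ is $t^{c_y}=t^{\pm1}$. By the minimality of $X$, it is not conjugate in $R$ into $R_{Xy\setminus\{q\}}$ for any $q\in Xy$. The ordinary equation $w_y=1$ over $\mathop{\ast}_{p\in Xy}G_p$ is magnusian, so
$$R_{Xy\setminus\{q\}}\ \text{ and }\ G_q\ \text{ embed in }\ D_y=R_{Xy}/\langle\!\langle w_y\rangle\!\rangle\quad\text{for every } q\in Xy. \tag{1}$$

**Lemma 2.** *For a finite set $Y\subseteq Q$, the natural mapping*
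$$R\to P_Y=R/\langle\!\langle w_y : y\in Y\rangle\!\rangle$$
*is injective on each $G_p$, $p\in Q$, and on each $R_{Xz}$, $z\in Q\setminus Y$.*

**Proof.** We use induction on $|Y|$, the case $Y=\varnothing$ being trivial. Choose a uniquely decomposable element $q=xy$ of $XY$. When proving the assertion about $R_{Xz}$, choose it outside $Xz$; this is possible by the strong unique product property applied to $X$ and $Y\cup\{z\}$.

Put $Y'=Y\setminus\{y\}$. Since $q\notin XY'$, we have $P_{Y'}=C*G_q$, where $C$ is the image of $R_{Q\setminus\{q\}}$. The group $A=R_{Xy\setminus\{q\}}$ embeds in $C$ by the induction hypothesis (as $y\notin Y'$), and in $D_y$ by (1). Therefore
$$P_Y=(C*G_q)/\langle\!\langle w_y\rangle\!\rangle=C*_AD_y$$
is an amalgamated product, and it contains $C$ and $G_q$. The groups $G_p$ with $p\ne q$ and the group $R_{Xz}$ lie in $R_{Q\setminus\{q\}}$, and they embed in $C$ by the induction hypothesis. ∎

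Since $G*T=\bigcup_y c_yR$, the normal closure of $w$ in $G*T$ equals the normal closure of $\{w_y: y\in Q\}$ in $R$. Each of its elements therefore becomes trivial in some $P_Y$ with $Y$ finite. By Lemma 2, no nontrivial element of $G=G_1$ does so. This proves the main theorem. ∎

## 3. Proof of Lemma 1

All the geometry is in the following lemma.

**Lemma 3.** *Let $F=A_1*\dots*A_l$ be a free product of torsion-free groups. Let each of the subgroups $M$ and $M'$ be generated by some of the factors, let $\varphi\colon M\to M'$ be an isomorphism, and let $u\in F\setminus MM'$. Then every factor $A_i$ embeds naturally in*
$$L=\langle F\mid x^u=\varphi(x),\ x\in M\rangle .$$

**Proof.** Write $u=avb$, where $a\in M$, $b\in M'$, and the reduced word $v=v_1\dots v_n$ is as short as possible. Then
$$n\ge1,\qquad v_1\notin M,\qquad v_n\notin M'. \tag{2}$$
Define an isomorphism $\psi\colon M\to M'$ by $\psi(x)=b\,\varphi(axa^{-1})\,b^{-1}$. The relators of $L$ can be taken to be
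$$r(x)=x\,v\,\psi(x)^{-1}v^{-1},\qquad x\in M.$$
Note that $r(x)^{-1}$ is conjugate to $r(x^{-1})$. So, if the lemma is false, a nontrivial element $g$ of some factor is a product of conjugates of $r(x_1),\dots,r(x_d)$. Take $d$ minimal. Then $d\ge1$ and all $x_j\ne1$.

*The picture.* Take connected complexes $Z_i$ with fundamental groups $A_i$. Join the base point of each $Z_i$ to a new point $o$ by a segment with midpoint $\mu_i$. The resulting space $Z$ has fundamental group $F$. A letter from $A_i$ is represented by a loop at $o$ that crosses $\mu_i$ outwards, travels in $Z_i$, and crosses $\mu_i$ inwards. Words are represented letter by letter.

The expression for $g$ gives a map to $Z$ from a disc with $d$ holes. The boundaries of the holes, read anticlockwise, spell the words $r(x_j)$. The outer boundary represents $g$ and stays in one $Z_i$. Make the map transverse to the midpoints without changing it on the boundary. Their preimage then consists of disjoint circles and arcs, and the arcs pair off the crossing points on the holes. Since the disc is oriented,
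$$\text{each arc joins an outward and an inward crossing of the same midpoint.} \tag{3}$$

On each hole, *mark* the $4n$ crossing points that belong to $v$ and $v^{-1}$. They cut its boundary into *sides*, which we number $0,1,\dots,4n-1$ in reading order, so that:

- side $0$ carries $x$, and side $2n$ carries $\psi(x)^{-1}$;
- each odd side carries one letter of $v$ or $v^{-1}$;
- each remaining side runs through $o$ from one midpoint to a different one.

Odd sides begin with outward crossings, and even sides with inward ones. By (3),
$$\text{no arc joins the initial points of two sides with the same number.} \tag{4}$$

Consider the plane graph whose vertices are the holes and whose edges are the arcs *with at least one marked end*. Choose an innermost connected component $\Gamma$, that is, one whose bounded faces contain no holes. The boundary of each bounded face of $\Gamma$ maps to a null-homotopic loop in $Z$.

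The ends of the edges cut the boundaries of the holes into *corners*. Each corner lies in one side and inherits its number.

*The count.* Walk round every face of $\Gamma$, including the unbounded one, following the corners in their reading direction. Corners alternate with edges, and each edge is traversed twice in all. Call a traversal a *rise* if it leads to a corner with a strictly larger number.

Let the corners before and after one end of an edge have numbers $\alpha,\alpha'$, and let those before and after the other end have numbers $\beta,\beta'$. Then $\alpha'\le\alpha+1$ and $\beta'\le\beta+1$. The two traversals lead from $\alpha$ to $\beta'$ and from $\beta$ to $\alpha'$. If both were rises, we would have
$$\alpha<\beta'\le\beta+1,\qquad \beta<\alpha'\le\alpha+1.$$
This forces $\alpha=\beta$ and $\alpha'=\beta'=\alpha+1$, contrary to (4). So each edge gives at most one rise.

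The edge at the initial point of a side $0$ gives no rise, since there $\alpha=4n-1$ and $\alpha'=0$. Every hole has such an edge, and by (4) different holes have different ones. Thus, if $\Gamma$ has $V$ vertices and $E$ edges, there are at most $E-V$ rises.

By Euler's formula, $\Gamma$ has $E-V+2$ faces. At least two of them have no rises, and one of these is bounded. A cyclic sequence without rises is constant, so all corners of this bounded face have the same number $k$.

*The contradiction.* If $k$ is odd, each corner is a whole side, and all of them carry the same letter. A positive power of this letter is then trivial, although the factors are torsion-free.

If $k$ is even and $k\ne0,2n$, each corner is again a whole side. An edge of the face then joins the terminal point of a side $k$ to the initial point of a side $k$. These map to different midpoints, contrary to (3).

Let $k=0$. The endpoints of a side $0$ map to the midpoint $\mu$ corresponding to the factor of $v_1$. By (2), the interior of such a side avoids $\mu$. Every edge of our face has a marked end and hence maps to $\mu$. Consequently, every corner of the face is a whole side $0$.

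If there is only one corner, then the element $x_j$ that it carries is trivial, which is false. Otherwise two consecutive corners lie on different holes, with labels $r(x)$ and $r(x')$, say. Cutting along the edge between these corners merges the two holes into one, with label
$$x\,x'\cdot v\psi(x')^{-1}v^{-1}\cdot v\psi(x)^{-1}v^{-1}=r(xx').$$
This contradicts the minimality of $d$.

For $k=2n$ the argument is the same, using $v_n\notin M'$. A single corner gives $\psi(x_j)=1$. Two consecutive corners give a merged hole with label $\psi(x)^{-1}\psi(x')^{-1}v^{-1}x'xv$, which is conjugate to $r(x'x)$. ∎

We now deduce Lemma 1. Let $G=H*K$ be torsion-free, and let $w\in G*\langle t\rangle$ be unimodular and not conjugate into $H*\langle t\rangle$. It suffices to show that
$$\langle\!\langle w\rangle\!\rangle\ \text{ meets both }\ K\ \text{ and }\ H*\langle t\rangle\ \text{ trivially.} \tag{5}$$
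Indeed, the injectivity on $G$ is the case $H=\{1\}$, $K=G$ of (5), unless $w$ is conjugate to $t^{\pm1}$, when it is obvious.

Inverting $w$ if necessary, we assume that its exponent sum is $-1$. We may also assume that $H\ne\{1\}$, since replacing $H$ by $H*\mathbb Z$ preserves the hypotheses and strengthens (5). Put
$$\overline H=\mathop{\ast}_{i\in\mathbb Z}H^{t^i},\qquad F_{-1}=\overline H,\qquad F_m=\overline H*K*K^t*\dots*K^{t^m}\quad(m\ge0).$$
The elements of exponent sum zero form the free product of $\overline H$ and all the $K^{t^i}$. So, after conjugation by a large power of $t$, the word $w$ takes the form $t^{-1}u$ with $u$ in some $F_m$. Among all conjugates of $w$ of this form, take one with $m$ minimal. Then $m\ge0$, because $w$ is not conjugate into $H*\langle t\rangle$.

The subgroups $M=F_{m-1}$ and $M'=M^t$ are each generated by some of the displayed factors of $F_m$. Moreover, $u\notin MM'$. For if $u=ab^t$ with $a,b\in M$, then $t^{-1}u=(at^{-1}b)^t$ is conjugate to $t^{-1}ba$, and $m$ is not minimal.

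Apply Lemma 3 to $F_m$ with $\varphi(x)=x^t$. The natural mapping $\pi\colon F_m\to L$ is injective on the factors $\overline H$ and $K$. Define
$$\theta\colon G*\langle t\rangle\to L,\qquad \theta|_G=\pi|_G,\qquad\theta(t)=\pi(u).$$
For $x\in M$ we have $\theta(x^t)=\theta(x)^{\pi(u)}$ and $\pi(x^t)=\pi(x)^{\pi(u)}$. So $\theta$ and $\pi$ agree at $x$ if and only if they agree at $x^t$. They agree on $H$ and $K$, and hence on all of $F_m$. In particular, $\theta(t^{-1}u)=1$, so $\theta$ kills $\langle\!\langle w\rangle\!\rangle$, and $\theta$ is injective on $K$ and on $\overline H$.

Finally, the kernel of $\theta$ on $H*\langle t\rangle$ meets the normal subgroup $\overline H$ trivially, and therefore centralizes it. In $H*\langle t\rangle$, the centralizers of the nontrivial groups $H$ and $H^t$ lie in $H$ and $H^t$, respectively. So this kernel lies in $H\cap H^t=\{1\}$. This proves (5), Lemma 1 and Theorem 1. ∎

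## 4. Concluding remarks

Torsion-freeness was used only once, to exclude a face whose corners all carry the same letter of $v^{\pm1}$. Lemma 3 therefore holds for arbitrary factors, provided that $v_1,\dots,v_n$ have infinite order. The condition $u\notin MM'$ cannot be omitted: take $u=1$, $M=M'=A_1$ and $\varphi\ne\mathrm{id}$.

Two of the three results quoted in [8] come out as special cases. Statement 2 of the introduction is Lemma 3 with $M=M'=A$. The fact taken from [3], that $t$ has infinite order in the universal solution group unless $w$ is conjugate to $t^{\pm1}$, is (5) with $H=\{1\}$.

The strong unique product property enters only through the choice of $q$ in Lemma 2. Our argument does not settle Question 1 of [8], which asks whether it is enough for $T/\langle t\rangle$ to be torsion-free.
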